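\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Yext}{\operatorname{Yext}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\md}{\operatorname{mod}}

\begin{document}
\title{Derived equivalences beyond HRS-tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be an abelian category and $\B$ the heart of a bounded $t$-structure on $\Db(\A)$, whose objects have cohomology in degrees $-n,\dots,0$. The case $n=1$ is Happel-Reiten-Smal{\o} tilting. We prove that the realization functor of $\B$ is an equivalence if and only if its essential image contains all $n$-term complexes, and we give an intrinsic form of this criterion. More generally, testing $d$-term complexes together with Yoneda extensions of degree at most $m+1$ suffices precisely when $d+m\geq n$. In particular, for $n\geq 2$ the essential image may contain $\A$ although the functor is not an equivalence.
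\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an abelian category and $\B$ the heart of a bounded $t$-structure on $\D=\Db(\A)$. The inclusion of $\B$ extends to a realization functor $G\colon \Db(\B)\rightarrow \Db(\A)$ \cite{BBD, Bei}, and one would like to know when $G$ is an equivalence. The general answer involves infinitely many degrees: all the canonical maps
$$\theta^i\colon \Yext^i_\B(X,Y)\longrightarrow \Hom_\D(X,\Sigma^iY),\qquad X,Y\in\B,\ i\geq 1,$$
from the Yoneda extension groups have to be surjective.

For the HRS-tilt $\B$ of a torsion pair \cite{HRS}, much less is needed. Chen, Han and Zhou \cite[Theorems A and 3.4]{CHZ} prove that each of the following conditions characterizes when $G$ is an equivalence: the essential image $\im G$ contains $\A$; the maps $\theta^2$ are bijective; every object of $\A$ is the middle term of a certain five-term exact sequence with trivial class in $\Yext^3_\A$. Applications and refinements are found in \cite{PaV, Pav, HH}.

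Write $\D^{[a,b]}$ for the subcategory of complexes with cohomology in degrees $a,\dots,b$. The HRS-tilts are exactly the hearts contained in $\D^{[-1,0]}$. We study the hearts contained in $\D^{[-n,0]}$ for an arbitrary $n\geq 1$. Up to shift, these include all iterated HRS-tilts, and all bounded hearts if $\A$ is the category of finitely generated modules over an artin algebra. By \cite{AET} and \cite[Section 1]{Zho}, the $t$-structure $(\D_\B^{\leq 0},\D_\B^{\geq 0})$ of such a heart is determined by the $s$-torsion pair
$$\T=\D^{[1-n,0]}\cap \D_\B^{\leq 0},\qquad \F=\D^{[1-n,0]}\cap \D_\B^{\geq 1}$$
in the extended heart $\D^{[1-n,0]}$. For $n=1$ this is the usual torsion pair. By a \emph{$d$-term complex} we mean a complex over $\A$ concentrated in $d$ consecutive degrees; the only $0$-term complex is zero.

\vskip 10pt

\noindent {\bf Theorem A.}\quad \emph{Let $\A$ be an abelian category, $n\geq 1$, and $\B\subseteq \D^{[-n,0]}$ the heart of a bounded $t$-structure on $\D=\Db(\A)$. For any realization functor $G\colon \Db(\B)\rightarrow\Db(\A)$, the following are equivalent:
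\begin{enumerate}
\item $G$ is an equivalence;
\item every $n$-term complex lies in $\im G$;
\item every $n$-term complex is a direct summand of an object in $\im G$;
\item the maps $\theta^i$ are surjective for $2\leq i\leq n+1$;
\item for each $Z\in \D^{[1-n,0]}$ there are exact triangles
$$F\longrightarrow Z\longrightarrow Z'\longrightarrow \Sigma F,\qquad W\longrightarrow Z'\longrightarrow T\longrightarrow \Sigma W$$
with $F\in\F$ and $T\in\T$, such that $W$ has cohomology only in degrees $-n$ and $1$, and its class in $\Yext_\A^{n+2}(H^1(W),H^{-n}(W))$ is zero.
\end{enumerate}}

\vskip 5pt

For $n=1$, the conditions (2), (4) and (5) are those of \cite{CHZ}; see Remark \ref{rem:n1}. One might hope that the condition $\A\subseteq \im G$ works for all $n$, or at least that the bounds in (2) and (4) can be lowered. Both hopes fail. In fact, (2) and (4) are the two ends of a family of criteria, whose range of validity we determine exactly. For $d,m\geq 0$, consider the condition
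\begin{enumerate}
\item[$(\mathrm{C}_{d,m})$] every $d$-term complex lies in $\im G$, and $\theta^i$ is surjective for all $i\leq m+1$.
\end{enumerate}

\vskip 10pt

\noindent {\bf Theorem B.}\quad \emph{Let $n\geq 1$ and $d,m\geq 0$.
\begin{enumerate}
\item If $d+m\geq n$, then in the setting of Theorem A the functor $G$ is an equivalence if and only if $(\mathrm{C}_{d,m})$ holds.
\item If $d+m<n$, then over any field there are a finite dimensional algebra $R$ and a bounded heart $\B\subseteq \D^{[-n,0]}$ in $\D=\Db(\md R)$, such that every realization functor of $\B$ satisfies $(\mathrm{C}_{d,m})$ and none is an equivalence.
\end{enumerate}}

\vskip 5pt

For instance, there is an algebra $R$ of global dimension two with six simple modules, and a heart $\B\subseteq\D^{[-2,0]}$, such that $\im G$ contains $\md R$ but $G$ is not an equivalence; see Example \ref{exm:six}.

Let us compare these results with other work on general hearts. Sufficient conditions of tilting or cotilting type for $\B\subseteq\D^{[-n,0]}$ are given in \cite{FMT, FMS}. Silting $t$-structures are treated in \cite{PsV}, and hereditary artin algebras in \cite{SR}. Closest to Theorem A is a recent result of Le and Zhu \cite[Corollary 3.7]{LZ}: if the global dimension of $\D$ relative to $\B$ is at most $g$, then $G$ is an equivalence as soon as $\im G$ contains the $g$-extended heart of $\B$. Our results require no homological dimension to be finite, and the bounds depend only on the relative position of the two hearts.

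The proof in \cite{CHZ} goes through a second tilt inside $\Db(\B)$, which we do not use. Instead, we apply brutal truncations over $\A$ to verify the effaceability criterion of \cite[Proposition 3.1.16]{BBD} for $\B$. The link between that criterion and brutal truncations is known; see \cite[Appendix B]{Pos} and the proof of \cite[Theorem 2.9]{CHZ}. For Theorem B(2), we construct a silting complex with a single endomorphism of negative degree, which no $d$-term complex can detect.

Section 2 describes $\im G$ and puts the effaceability criterion in the form that we need. Section 3 proves Theorem A and Theorem B(1). The examples for Theorem B(2) occupy Section 4.

\section{Preliminaries}

In this section, $\D$ is a triangulated category with translation functor $\Sigma$, and $\B$ is the heart of a bounded $t$-structure $(\D_\B^{\leq 0},\D_\B^{\geq 0})$ on it. We write $H^i_\B$ for the cohomological functors and put $\D_\B^{[a,b]}=\D_\B^{\geq a}\cap\D_\B^{\leq b}$. For classes $\mathcal{X}$ and $\mathcal{Y}$ of objects, $\mathcal{X}\ast\mathcal{Y}$ consists of the objects $Z$ occurring in an exact triangle $X\rightarrow Z\rightarrow Y\rightarrow\Sigma X$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. This operation is associative \cite[Lemme 1.3.10]{BBD}.

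\subsection{Realization functors}

A \emph{realization functor} is a triangle functor $G\colon\Db(\B)\rightarrow\D$ which restricts to the identity on $\B$. It is $t$-exact, and it exists if $\D$ is the bounded derived category of an abelian category. We fix one, and use the following facts \cite[Lemma 2.1 and Corollary 2.8]{CHZ}.
\begin{enumerate}
\item[(F1)] The map $\theta^1$ is bijective. A morphism $X\rightarrow\Sigma^iY$ with $X,Y\in\B$ is in the image of $\theta^i$ if and only if it factors as $X\rightarrow \Sigma X_1\rightarrow\cdots\rightarrow\Sigma^{i-1}X_{i-1}\rightarrow\Sigma^iY$ with all $X_j\in\B$.
\item[(F2)] The functor $G$ is an equivalence if and only if $\theta^i$ is surjective for all $i\geq 1$.
\end{enumerate}
Surjectivity of $\theta^i$ always refers to all pairs of objects in $\B$.

The next lemma shows that $\im G$ is independent of the choice of $G$.

\begin{lem}\label{lem:image}
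We have $\im G=\bigcup_{a\leq b}\Sigma^{-b}\B\ast\Sigma^{1-b}\B\ast\cdots\ast\Sigma^{-a}\B$. In particular, $\im G\subseteq \D_\B^{\geq j}\ast\D_\B^{\leq j-1}$ for each integer $j$.
\end{lem}

\begin{proof}
Brutal truncation of complexes over $\B$ gives the inclusion ``$\subseteq$''. Conversely, we show by induction on $b-a$ that each $Z\in \Sigma^{-b}\B\ast\cdots\ast\Sigma^{-a}\B$ is isomorphic to $G(K)$ for a complex $K$ concentrated in degrees $a,\dots,b$. This is clear for $a=b$. Let $a<b$; after a shift, $a=-1$. By induction, $Z$ is a cone of a morphism $f\colon B\rightarrow G(K')$, where $B\in\B$ and $K'$ is concentrated in degrees $0,\dots,b$. As $G$ is $t$-exact, it sends the inclusion $H^0(K')\rightarrow K'$ to the truncation morphism $H^0_\B(G(K'))\rightarrow G(K')$, through which $f$ factors. Hence $f=G(g)$ for a chain map $g\colon B\rightarrow K'$, and we take for $K$ the mapping cone of $g$.
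\end{proof}

\subsection{Covered objects}

We call a morphism in $\D$ \emph{$H^0_\B$-epic} if $H^0_\B$ sends it to an epimorphism. A \emph{cover} of an object $Z$ is an $H^0_\B$-epic morphism $B\rightarrow Z$ with $B\in\B$, and $Z$ is \emph{covered} if it has one. Note that if $W\rightarrow Z$ is $H^0_\B$-epic and $W$ is covered, then $Z$ is covered. In particular, direct summands of covered objects are covered.

\begin{lem}\label{lem:three}
Let $m\geq 0$ and $Z\in \D_\B^{\geq -m}\ast\{N\}\ast\D_\B^{\leq -1}$, where $N$ is covered. Then there is an $H^0_\B$-epic morphism $W\rightarrow Z$ with $W\in\D_\B^{[-m,0]}$.

Consequently, all objects in $\D_\B^{\geq 0}\ast\D_\B^{\leq -1}$ are covered, and so are all direct summands of objects in $\im G$.
\end{lem}

\begin{proof}
Take exact triangles $Z'\rightarrow Z\rightarrow V\rightarrow\Sigma Z'$ and $U\rightarrow Z'\rightarrow N\rightarrow\Sigma U$ with $U\in\D_\B^{\geq -m}$ and $V\in\D_\B^{\leq -1}$. Since $H^0_\B(V)=0$, the morphism $Z'\rightarrow Z$ is $H^0_\B$-epic. Complete a cover of $N$ to an exact triangle $B\rightarrow N\rightarrow C\rightarrow\Sigma B$. Then $H^0_\B$ kills $N\rightarrow C$, and hence the composite $Z'\rightarrow N\rightarrow C$. Complete the latter to an exact triangle
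$$W'\longrightarrow Z'\longrightarrow C\longrightarrow\Sigma W'.$$
Then $W'\rightarrow Z'$ is $H^0_\B$-epic. The octahedral axiom gives $W'\in\{U\}\ast\{B\}\subseteq\D_\B^{\geq -m}$. The truncation $W=\tau_\B^{\leq 0}W'$, with the composite $W\rightarrow W'\rightarrow Z'\rightarrow Z$, is as required.

For the last assertion, take $m=0$ and $N=0$, and use Lemma \ref{lem:image}.
\end{proof}

The following is a degreewise form of the effaceability criterion \cite[Proposition 3.1.16]{BBD}.

\begin{lem}\label{lem:eff}
Let $m\geq 0$. The maps $\theta^i$ are surjective for all $i\leq m+1$ if and only if every object in $\D_\B^{[-m,0]}$ is covered. Hence $G$ is an equivalence if and only if every object in $\D$ is covered.
\end{lem}

\begin{proof}
Both conditions hold for $m=0$. Let $m\geq 1$. By induction, either condition for $m$ implies both conditions for $m-1$, so we may assume the latter.

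We claim that $f\colon X\rightarrow\Sigma^{m+1}Y$, with $X,Y\in\B$, is in the image of $\theta^{m+1}$ if and only if $f\circ p=0$ for some epimorphism $p\colon X'\rightarrow X$ in $\B$. Indeed, if $f$ factors as in (F1), then the first factor $X\rightarrow\Sigma X_1$ comes from a short exact sequence $0\rightarrow X_1\rightarrow X'\rightarrow X\rightarrow 0$, whose epimorphism kills $f$. Conversely, if $f\circ p=0$, then $f$ factors through $X\rightarrow\Sigma({\rm Ker}\,p)$, and we apply (F1) and the surjectivity of $\theta^m$.

Suppose that $\theta^{m+1}$ is surjective, and let $W\in\D_\B^{[-m,0]}$. Truncation gives an exact triangle $\Sigma^mY\rightarrow W\rightarrow W'\rightarrow\Sigma^{m+1}Y$ with $Y\in\B$, $W'\in\D_\B^{[1-m,0]}$ and $H^0_\B(W)\simeq H^0_\B(W')$. Take a cover $X\rightarrow W'$. By the claim, the composite $X\rightarrow W'\rightarrow\Sigma^{m+1}Y$ is killed by an epimorphism $X'\rightarrow X$. So $X'\rightarrow W'$ lifts to $W$, and the lift is a cover.

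Suppose that all objects in $\D_\B^{[-m,0]}$ are covered. Complete $f\colon X\rightarrow\Sigma^{m+1}Y$ to an exact triangle $\Sigma^mY\rightarrow W\rightarrow X\rightarrow\Sigma^{m+1}Y$. Then $W\in\D_\B^{[-m,0]}$ and $H^0_\B(W)\simeq X$. A cover $X'\rightarrow W$ yields an epimorphism $X'\rightarrow X$ killing $f$, and the claim applies.

The last assertion follows from (F2) and Lemma \ref{lem:three}.
\end{proof}

\section{The criteria}

From now on $\D=\Db(\A)$, with its canonical $t$-structure $(\D^{\leq 0},\D^{\geq 0})$. We identify $\D$ with the category of bounded above complexes with bounded cohomology. In this section, $\B\subseteq\D^{[-n,0]}$ is a bounded heart with $n\geq 1$, and $G$ is a realization functor of $\B$.

Since both $t$-structures are bounded, the inclusion $\B\subseteq\D^{[-n,0]}$ amounts to
\begin{equation}\label{eq:BA}
\D_\B^{\leq 0}\subseteq\D^{\leq 0}\quad\mbox{and}\quad \D_\B^{\geq 0}\subseteq\D^{\geq -n}.
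\end{equation}
By passing to orthogonal subcategories, this is equivalent to
\begin{equation}\label{eq:AB}
\D^{\geq 0}\subseteq\D_\B^{\geq 0}\quad\mbox{and}\quad \D^{\leq -n}\subseteq\D_\B^{\leq 0},
\end{equation}
that is, to $\A\subseteq\D_\B^{[0,n]}$.

All the sufficiency statements come from the next proposition. A full additive subcategory $\mathcal{G}$ of $\A$ is \emph{generating} if each object of $\A$ is a quotient of an object in $\mathcal{G}$. One may always take $\mathcal{G}=\A$.

\begin{prop}\label{prop:key}
Let $d,m\geq 0$ with $d+m\geq n$, and let $\mathcal{G}\subseteq\A$ be generating. Assume that
\begin{enumerate}
\item every complex over $\mathcal{G}$ concentrated in the degrees $j$ with $-m-d\leq j\leq -m-1$ is covered;
\item $\theta^i$ is surjective for all $i\leq m+1$.
\end{enumerate}
Then $G$ is an equivalence.
\end{prop}

\begin{proof}
Represent an object $Z\in\D$ by a bounded above complex over $\mathcal{G}$. Let $U$, $N$ and $V$ be its brutal truncations to the degrees $j\geq -m$, $-m-d\leq j\leq -m-1$ and $j\leq -m-d-1$, respectively. They have bounded cohomology, and $Z\in\{U\}\ast\{N\}\ast\{V\}$. By (\ref{eq:AB}) and $d+m\geq n$, we have
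$$U\in\D^{\geq -m}\subseteq\D_\B^{\geq -m}\quad\mbox{and}\quad V\in\D^{\leq -n-1}\subseteq\D_\B^{\leq -1}.$$
The object $N$ is covered by (1). So Lemma \ref{lem:three} provides an $H^0_\B$-epic morphism $W\rightarrow Z$ with $W\in\D_\B^{[-m,0]}$. By (2) and Lemma \ref{lem:eff}, $W$ is covered, and hence so is $Z$. Since $Z$ was arbitrary, Lemma \ref{lem:eff} shows that $G$ is an equivalence.
\end{proof}

We turn to the intrinsic condition. A complex $W$ with cohomology only in degrees $-n$ and $1$ sits in an exact triangle
$$\Sigma^nK\longrightarrow W\longrightarrow\Sigma^{-1}C\longrightarrow\Sigma^{n+1}K,\qquad K=H^{-n}(W),\ C=H^1(W).$$
The last morphism defines the \emph{class} of $W$ in $\Hom_\D(C,\Sigma^{n+2}K)\simeq\Yext^{n+2}_\A(C,K)$. This class vanishes if and only if $W\simeq\Sigma^nK\oplus\Sigma^{-1}C$. Denote by $\mathcal{W}$ the collection of all such direct sums with $K,C\in\A$. Then Theorem A(5) reads $\D^{[1-n,0]}\subseteq\F\ast\mathcal{W}\ast\T$.

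\begin{prop}\label{prop:intrinsic}
An object $Z\in\D^{[1-n,0]}$ lies in $\F\ast\mathcal{W}\ast\T$ if and only if it lies in $\D_\B^{\geq 1}\ast\D_\B^{\leq 0}$.
\end{prop}

\begin{proof}
For $n\geq 1$ we have $\Hom_\D(\Sigma^n\A,\A)=0$, and thus $\mathcal{W}=\Sigma^{-1}\A\ast\Sigma^n\A$. By (\ref{eq:AB}), we have $\F\ast\Sigma^{-1}\A\subseteq\D_\B^{\geq 1}$ and $\Sigma^n\A\ast\T\subseteq\D_\B^{\leq 0}$. This gives the ``only if'' part.

Conversely, let $U\rightarrow Z\rightarrow V\rightarrow\Sigma U$ be an exact triangle with $U\in\D_\B^{\geq 1}$ and $V\in\D_\B^{\leq 0}$. By (\ref{eq:BA}), $U\in\D^{\geq 1-n}$ and $V\in\D^{\leq 0}$. The long exact cohomology sequence then gives $U\in\D^{[1-n,1]}$ and $V\in\D^{[-n,0]}$. So the canonical truncations yield exact triangles
$$F\longrightarrow U\longrightarrow\Sigma^{-1}C\longrightarrow\Sigma F,\qquad \Sigma^nK\longrightarrow V\longrightarrow T\longrightarrow\Sigma^{n+1}K$$
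with $F,T\in\D^{[1-n,0]}$ and $C,K\in\A$. By (\ref{eq:AB}),
$$F\in\{\Sigma^{-2}C\}\ast\{U\}\subseteq\D_\B^{\geq 1}\quad\mbox{and}\quad T\in\{V\}\ast\{\Sigma^{n+1}K\}\subseteq\D_\B^{\leq 0}.$$
Thus $F\in\F$, $T\in\T$ and $Z\in\F\ast\Sigma^{-1}\A\ast\Sigma^n\A\ast\T=\F\ast\mathcal{W}\ast\T$.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
If $G$ is an equivalence, then $(\mathrm{C}_{d,m})$ holds by (F2). The converse follows from Proposition \ref{prop:key}, since objects in $\im G$ are covered by Lemma \ref{lem:three}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implications ``(1) $\Rightarrow$ (2) $\Rightarrow$ (3)'' are trivial, and ``(3) $\Rightarrow$ (1)'' follows from Lemma \ref{lem:three} and Proposition \ref{prop:key} with $(d,m)=(n,0)$. The equivalence of (1) and (4) is Theorem B(1) with $(d,m)=(0,n)$.

The implication ``(1) $\Rightarrow$ (5)'' follows from Lemma \ref{lem:image} and Proposition \ref{prop:intrinsic}. Finally, assume (5). Shifting Proposition \ref{prop:intrinsic}, we get $\D^{[-n,-1]}\subseteq\D_\B^{\geq 0}\ast\D_\B^{\leq -1}$. So all objects in $\D^{[-n,-1]}$ are covered, and Proposition \ref{prop:key} with $(d,m)=(n,0)$ gives (1).
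\end{proof}

\begin{rem}\label{rem:n1}
(1) Let $n=1$. The triangles in Theorem A(5) amount to morphisms $F\rightarrow Z\rightarrow T$ in $\A$ with zero composite, and $W$ is this complex, placed in degrees $-1,0,1$. The condition on its cohomology says that
$$0\longrightarrow K\longrightarrow F\longrightarrow Z\longrightarrow T\longrightarrow C\longrightarrow 0$$
is exact. Here $K\in\F$ and $C\in\T$ automatically, and the class of $W$ is, up to sign, the Yoneda class of this sequence. So we recover \cite[Theorem A]{CHZ}.

(2) By Proposition \ref{prop:key}, it is enough in Theorem A(2) and (3) to test complexes over a generating subcategory, for instance over the projective objects if there are enough of them. For reductions to generators when $n=1$, see \cite{PaV, Pav}.

(3) If $\A$ is hereditary, each complex is the direct sum of its shifted cohomologies, so that $\A\subseteq\im G$ forces $G$ to be an equivalence for every $n$. Example \ref{exm:six} shows that this fails in global dimension two.
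\end{rem}

The splitting and cotilting cases of HRS-tilting extend as follows. For $s=n$, the second statement is the bounded, cotilting form of the theorem in \cite{FMS}.

\begin{cor}
The functor $G$ is an equivalence in each of the following cases:
\begin{enumerate}
\item $\Hom_\D(\F,\Sigma\T)=0$;
\item $\A\cap\Sigma^{-s}\B$ is generating in $\A$ for some integer $s$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $(\T,\F)$ is an $s$-torsion pair, $\D^{[1-n,0]}=\T\ast\F$. In case (1), each object of this category is therefore of the form $F\oplus T$, and Theorem A(5) holds with $W=0$. In case (2), bounded complexes over $\A\cap\Sigma^{-s}\B$ lie in $\im G$ by Lemma \ref{lem:image}, and Proposition \ref{prop:key} applies with $(d,m)=(n,0)$.
\end{proof}

\section{Examples}

In this section we prove Theorem B(2). We fix a field $k$ and integers $d\geq 0$ and $r\geq 1$. Modules are right modules. For complexes $M$ and $N$, we write $\Hom^\bullet(M,N)$ for the Hom complex and $\Hom^*(M,N)$ for its cohomology.

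\subsection{Silting complexes with one negative endomorphism}\label{sec:silting}

Let $R$ be a finite dimensional algebra, and let $P=X\oplus Z\oplus Y$ be a bounded complex of finitely generated projective $R$-modules which generates $\mathbf{K}^b({\rm proj}\,R)$ as a thick subcategory. We assume the following.
\begin{enumerate}
\item[(P1)] $\Hom^*(X,X)=k=\Hom^*(Y,Y)$ and $\Hom^*(Z\oplus Y,X)=0=\Hom^*(Y,Z)$.
\item[(P2)] $\Hom^*(X,Z)$, $\Hom^*(Z,Z)$ and $\Hom^*(Z,Y)$ are concentrated in degree zero.
\item[(P3)] $\Hom^*(X,Y)$ is spanned by a nonzero element $x$ of degree $-r$.
\end{enumerate}
Then $P$ is a silting complex. Put $\D=\Db(\md R)$ and $\Lambda_0={\rm End}_\D(P)$. The objects $N$ with $\Hom^*(P,N)$ concentrated in degree zero form the heart $\B$ of a bounded $t$-structure on $\D$. Moreover, $\Hom_\D(P,-)$ restricts to an equivalence $\B\simeq\md\Lambda_0$, which sends $H^i_\B(N)$ to $\Hom_\D(P,\Sigma^iN)$; see \cite{KY}. Let $G$ be any realization functor of $\B$.

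\begin{lem}\label{lem:lift}
An object $N\in\D$ lies in $\im G$ if and only if the map $\Hom^*(Y,N)\rightarrow\Hom^*(X,N)$ given by composition with $x$ is zero. In particular, $Y\notin\im G$.
\end{lem}

\begin{proof}
Let $N\in\im G$. Then each $\Sigma^iN$ has a cover $B\rightarrow\Sigma^iN$, and $\Hom_\D(P,-)$ sends it to a surjection. So any morphism $Y\rightarrow\Sigma^iN$ factors through $B$. It kills $x\colon\Sigma^rX\rightarrow Y$, because $\Hom_\D(\Sigma^rX,B)=0$. The identity of $Y$ does not kill $x$, whence $Y\notin\im G$.

For the converse, we use a dg model. Let $e_X$ and $e_Y$ be the idempotents of $\Hom^\bullet(P,P)$ given by $X$ and $Y$. Consider the dg subalgebra
$$ke_X\oplus ke_Y\oplus\Hom^\bullet(X,Z)\oplus\Hom^\bullet(Z,Z)\oplus\Hom^\bullet(Z,Y)\oplus\Hom^\bullet(X,Y),$$
and let $\Lambda$ be its canonical truncation to non-positive degrees. By (P1)--(P3), the inclusion $\Lambda\subseteq\Hom^\bullet(P,P)$ is a quasi-isomorphism, and $H^*(\Lambda)=\Lambda_0\oplus kx$. By \cite{Ke}, the functor $\Hom^\bullet(P,-)$ identifies $\D$ with the derived category of dg $\Lambda$-modules having finite dimensional total cohomology. It identifies $\B$ with $\md\Lambda_0$, viewed as dg modules via $\Lambda\rightarrow\Lambda_0$.

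Let $\varepsilon_X,\varepsilon_Y\colon\Lambda\rightarrow k$ be the dg algebra homomorphisms taking the coefficients of $e_X$ and $e_Y$. For $\lambda\in\Lambda$, we have
\begin{equation}\label{eq:corner}
\lambda e_Y=\varepsilon_Y(\lambda)e_Y\quad\mbox{and}\quad e_X\lambda=\varepsilon_X(\lambda)e_X.
\end{equation}
Represent $x$ by a cocycle in $e_Y\Lambda e_X$, again denoted by $x$. Define $\Lambda'=\Lambda\oplus kz$, with $z$ of degree $-r-1$, by
$$\partial z=x,\qquad \lambda z=\varepsilon_Y(\lambda)z,\qquad z\lambda=\varepsilon_X(\lambda)z,\qquad z^2=0.$$
By (\ref{eq:corner}), we have $\lambda x=\varepsilon_Y(\lambda)x$ and $x\lambda=\varepsilon_X(\lambda)x$, so $\Lambda'$ is a non-positive dg algebra. Its cohomology is $\Lambda_0$. Hence $\Lambda\rightarrow\Lambda_0$ factors as the inclusion $\Lambda\subseteq\Lambda'$ followed by a quasi-isomorphism $\Lambda'\rightarrow\Lambda_0$.

Now assume that composition with $x$ is zero on $\Hom^*(Y,N)$, and put $K=\Hom^\bullet(P,N)$. The map $Ke_Y\rightarrow Ke_X$, $u\mapsto ux$, commutes with the differentials and is zero on cohomology. As $k$ is a field, there is a linear map $h\colon Ke_Y\rightarrow Ke_X$ of degree $-r-1$ with $\partial h(u)+h(\partial u)=ux$. For homogeneous $u\in K$, set
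$$uz=(-1)^{|u|}h(ue_Y).$$
The Leibniz rule $\partial(uz)=(\partial u)z+(-1)^{|u|}ux$ holds by the choice of $h$. Associativity follows from (\ref{eq:corner}) and $e_Xe_Y=0$. Thus $K$ extends to a dg $\Lambda'$-module.

It follows that, in the derived category of $\Lambda$, the dg module $K$ is isomorphic to a complex of $\Lambda_0$-modules. Since the total cohomology is finite dimensional, we may take a bounded complex over $\md\Lambda_0$. Its brutal truncations show that $N\in\Sigma^{-b}\B\ast\cdots\ast\Sigma^{-a}\B$ for some $a\leq b$. By Lemma \ref{lem:image}, $N\in\im G$.
\end{proof}

In view of this lemma, we look for an $x$ that factors through two projective modules placed $d$ degrees apart. The two factorizations come from a first category, and the negative degree from a second one.

\subsection{Two auxiliary categories}

Let $\mathcal{Q}$ be the $k$-linear category with objects $L_0,\dots,L_d$ and $M_0,\dots,M_d$, whose morphisms have a basis consisting of the identities and
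\begin{gather*}
\delta_t\colon L_t\rightarrow L_{t+1},\qquad \delta'_t\colon M_t\rightarrow M_{t+1},\qquad \alpha_t\colon L_{t+1}\rightarrow M_t\qquad (0\leq t<d),\\
\gamma_t\colon L_t\rightarrow M_t\qquad (0\leq t\leq d).
\end{gather*}
We set $\alpha_t\delta_t=\gamma_t$ and $\delta'_t\alpha_t=\gamma_{t+1}$, and declare all other composites of two non-identity basis elements to be zero. This is associative, since all triple composites of such elements vanish. For $0\leq s\leq d$, consider the complexes
$$X_s=(L_0\rightarrow L_1\rightarrow\cdots\rightarrow L_s),\qquad Y_s=(M_s\rightarrow M_{s+1}\rightarrow\cdots\rightarrow M_d),$$
with differentials $\delta_t$ and $\delta'_t$, where $L_t$ and $M_t$ are placed in degree $t-d$. In particular, $X_0=\Sigma^dL_0$ and $Y_d=M_d$.

\begin{lem}\label{lem:ladder}
Each of $\Hom^*(X_s,X_u)$, $\Hom^*(Y_s,Y_u)$ and $\Hom^*(X_s,Y_u)$ is $k$ in degree zero if $u\leq s$, and vanishes if $u>s$. We have $\Hom^*(Y_s,X_u)=0$ for all $s$ and $u$. Up to homotopy, a generator of $\Hom^*(X_d,Y_0)$ factors through $\Sigma^dL_0$, and also through $M_d$.
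\end{lem}

\begin{proof}
The complex $\Hom^\bullet(X_s,X_u)$ has the basis $1_{L_t}$, $0\leq t\leq\min(s,u)$, in degree $0$, and $\delta_t$, $0\leq t\leq\min(s,u-1)$, in degree $1$. The differential is $1_{L_t}\mapsto\delta_t-\delta_{t-1}$, where terms outside the basis are omitted. It is surjective with one-dimensional kernel if $u\leq s$, and bijective if $u>s$. The same holds for $\Hom^\bullet(Y_s,Y_u)$, with the bases $1_{M_t}$, $\max(s,u)\leq t\leq d$, and $\delta'_t$, $\max(s,u-1)\leq t<d$. There are no nonzero morphisms from any $M_t$ to any $L_{t'}$, so $\Hom^\bullet(Y_s,X_u)=0$.

The complex $\Hom^\bullet(X_s,Y_u)$ has the basis $\alpha_t$, $u\leq t<s$, in degree $-1$, and $\gamma_t$, $u\leq t\leq s$, in degree $0$. The differential is $\alpha_t\mapsto\gamma_t+\gamma_{t+1}$. So the complex is zero if $u>s$. If $u\leq s$, its cohomology is one-dimensional and is generated by any one of the $\gamma_t$. Finally, the chain map $\gamma_0\colon X_d\rightarrow Y_0$ factors through the projection $X_d\rightarrow X_0$, and $\gamma_d$ factors through the inclusion $Y_d\rightarrow Y_0$.
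\end{proof}

Let $\mathcal{U}$ be the category of indecomposable projective modules over the path algebra of a linear quiver with $r+1$ vertices. Its objects are $U_0,\dots,U_r$, with $\Hom(U_s,U_t)=k$ for $s\leq t$ and zero otherwise. The simple modules have the projective resolutions $S_0=U_0$ and $S_t=(U_{t-1}\rightarrow U_t)$, the latter in degrees $-1$ and $0$. Put
$$U=U_r\quad\mbox{and}\quad V=\bigoplus_{t=0}^r\Sigma^{r-t}S_t.$$
The complex $V$ is concentrated in degrees $-r,\dots,0$, and generates all the $U_t$ as a thick subcategory.

\begin{lem}\label{lem:line}
The graded spaces $\Hom^*(U,V)$, $\Hom^*(V,V)$ and $\Hom^*(V,\Sigma^rU)$ are concentrated in degree zero.
\end{lem}

\begin{proof}
We have $\Hom^*(U,S_t)=0$ for $t<r$, and $\Hom^*(S_t,U)=0$ for $t>0$. Both $\Hom^*(U,S_r)$ and $\Hom^*(S_0,U)$ are $k$ in degree zero. The space $\Hom^*(S_t,S_u)$ is $k$ in degree $0$ for $u=t$, is $k$ in degree $1$ for $u=t-1$, and vanishes otherwise. The shifts in $V$ move all these spaces to degree zero.
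\end{proof}

\subsection{Sharpness of the bounds}

Let $\mathcal{R}$ be the full subcategory of $\mathcal{Q}\otimes_k\mathcal{U}$ with the objects
$$L_d\otimes U,\qquad M_0\otimes U,\qquad Q\otimes U_t\quad (Q\notin\{L_d,M_0\},\ 0\leq t\leq r).$$
Let $R$ be the endomorphism algebra of their direct sum. It is finite dimensional, and we identify the objects of $\mathcal{R}$ with the indecomposable projective $R$-modules. The complex
$$C=\bigoplus_{s<d}X_s\oplus\bigoplus_{s>0}Y_s$$
involves neither $L_d$ nor $M_0$. Therefore
$$X=X_d\otimes U,\qquad Z=C\otimes V,\qquad Y=\Sigma^r(Y_0\otimes U)$$
are complexes of projective $R$-modules. Their direct sum $P$ is concentrated in degrees $-d-r,\dots,0$.

\begin{prop}\label{prop:example}
The complex $P$ satisfies the assumptions of Subsection \ref{sec:silting}. For the associated heart $\B$ and any realization functor $G$, the following hold:
\begin{enumerate}
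\item $\B\subseteq\D^{[-d-r,0]}$;
\item every $d$-term complex lies in $\im G$;
\item $\theta^i$ is surjective for all $i\leq r$;
\item $G$ is not an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
The thick subcategory generated by $C$ contains $L_0,\dots,L_{d-1}$ and $M_1,\dots,M_d$. So the one generated by $Z$ contains all $Q\otimes U_t$ with $Q\notin\{L_d,M_0\}$. Using $X$ and $Y$, we also obtain $L_d\otimes U$ and $M_0\otimes U$. Thus $P$ generates $\mathbf{K}^b({\rm proj}\,R)$.

For bounded complexes $E,E'$ over $\mathcal{Q}$ and $F,F'$ over $\mathcal{U}$, the K\"unneth formula gives
$$\Hom^*(E\otimes F,E'\otimes F')\simeq\Hom^*(E,E')\otimes\Hom^*(F,F').$$
Hence (P1) and (P3) follow from Lemma \ref{lem:ladder} and $\Hom^*(U,U)=k$, while (P2) follows from Lemmas \ref{lem:ladder} and \ref{lem:line}. The element $x\colon X\rightarrow\Sigma^{-r}Y=Y_0\otimes U$ is the tensor product of $1_U$ with a generator of $\Hom^*(X_d,Y_0)$. By Lemma \ref{lem:ladder}, it factors through $\Sigma^d(L_0\otimes U)$ and through $M_d\otimes U$.

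(1) For a module $M$, the space $\Hom^*(P,M)$ is concentrated in degrees $0,\dots,d+r$. So $\md R\subseteq\D_\B^{[0,d+r]}$, and we use the equivalence of (\ref{eq:BA}) and (\ref{eq:AB}).

(2) Let $N$ be a $d$-term complex, and let $N'$ be any shift of $N$. Then $H^{-d}(N')=0$ or $H^0(N')=0$. Since $L_0\otimes U$ and $M_d\otimes U$ are projective modules, this gives
$$\Hom_\D(\Sigma^d(L_0\otimes U),N')=0\quad\mbox{or}\quad\Hom_\D(M_d\otimes U,N')=0.$$
In either case, every morphism $\Sigma^{-r}Y\rightarrow N'$ kills $x$. By Lemma \ref{lem:lift}, $N\in\im G$.

(3) If $N\in\D_\B^{[1-r,0]}$, then $\Hom^*(P,N)$ is concentrated in $r$ consecutive degrees. So $x$, having degree $-r$, acts on it by zero. By Lemmas \ref{lem:lift} and \ref{lem:three}, $N$ is covered. Now apply Lemma \ref{lem:eff} with $m=r-1$.

(4) By Lemma \ref{lem:lift}, $Y\notin\im G$.
\end{proof}

\begin{proof}[Proof of Theorem B(2)]
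Given $d+m<n$, apply Proposition \ref{prop:example} with $r=n-d$. Since $r\geq m+1$, the condition $(\mathrm{C}_{d,m})$ holds.
\end{proof}

We finish by writing out the case $d=r=1$.

\begin{exm}\label{exm:six}
The category of indecomposable projective $R$-modules is given by the quiver
$$P_1\longrightarrow P_2\stackrel{a}\longrightarrow P_3\stackrel{b}\longrightarrow P_4\stackrel{c}\longrightarrow P_5\longleftarrow P_6$$
with the single relation $cba=0$. Here $P_1=L_0\otimes U_0$ and $P_6=M_1\otimes U_0$, while $P_2,\dots,P_5$ are the tensor products of $L_0,L_1,M_0,M_1$ with $U_1$. The algebra $R$ has global dimension two. Placing two-term complexes in degrees $-1$ and $0$, we have
\begin{gather*}
X=(P_2\rightarrow P_3),\qquad Y=\Sigma(P_4\rightarrow P_5),\\
Z=\Sigma(P_1\rightarrow P_2)\oplus\Sigma^2P_1\oplus(P_6\rightarrow P_5)\oplus\Sigma P_6.
\end{gather*}
The morphism $x\colon(P_2\rightarrow P_3)\rightarrow(P_4\rightarrow P_5)$ is represented by $ba$ in degree $-1$, and also by $-cb$ in degree $0$. The heart $\B$ is contained in $\D^{[-2,0]}$, and every $R$-module lies in $\im G$. However, the two-term complex $(P_4\rightarrow P_5)$ does not lie in $\im G$.
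\end{exm}

\end{document}
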